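\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bbm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\St}{\mathrm{St}}
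\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Ev}{\mathrm{Ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}

\title{Exceptional zeros of every order for $\GL_2$\\ over an arbitrary number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a cohomological cuspidal automorphic representation of $\GL_2$, of any weight, over any number field. We prove that at a critical character with $e$ exceptional primes, the $p$-adic $L$-functions of $\pi$ vanish to order at least $e$. At a central character, we show that the $e$-th derivative in every direction is the classical $L$-value times an automorphic $\LL$-invariant that does not depend on the character. No slope condition is needed. If $\pi$ is non-critical at the exceptional primes, as it always is for Bianchi forms, this invariant is a product of one factor for each prime. This extends a theorem of Barrera Salazar and Williams and answers their question on higher derivatives. As applications, we determine the exact order of vanishing in many cases, and obtain the formula with Fontaine--Mazur invariants for non-critical solvable base-changes of classical newforms.
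\end{abstract}

\section*{Introduction}

A $p$-adic $L$-function sees a critical $L$-value only after multiplication by a modified Euler factor at each prime above $p$. When such a factor is zero, the prime is called \emph{exceptional}, and the $L$-value is lost. Mazur, Tate and Teitelbaum \cite{MTT86} predicted that for a modular form it reappears in the first derivative, multiplied by an $\LL$-invariant. Over a number field, $e>1$ primes can be exceptional at once. One then expects a zero of order at least $e$, and a product of $e$ invariants in the $e$-th derivative.

For $\GL_2$, formulae of this kind are known in three settings. For ordinary forms of parallel weight 2, they are due to Spie{\ss} \cite{Spi14} over totally real fields, and his work was extended to all number fields by Deppe \cite{Dep16} and Bergunde \cite{Ber17}. These proofs use bounded measures. For self-dual Hilbert forms of any weight, they are due to Barrera, Dimitrov and Jorza \cite{BDJ22}, who use $p$-adic families with many classical points. Such families are not available in general once the field has a complex place. Finally, Barrera Salazar and Williams \cite{BW19a}, following Darmon \cite{Dar01} and Orton \cite{Ort04}, computed the \emph{first} derivative for small slope forms of any weight over an imaginary quadratic field of class number 1. In \S11.2 of their paper they describe an obstacle to reaching the second derivative, and ask for the result in arbitrary weight.

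Here we treat all number fields, all cohomological weights and any number of exceptional primes. The prime $p$, the level and the central character are arbitrary. As in \cite{BW19a}, the $\LL$-invariants are defined automorphically.

\subsection*{Outline of method and plan of paper}

Section 1 fixes notation. Let $\pi$ be a cohomological cuspidal automorphic representation of $\GL_2$ over a number field $F$, with a refinement at each prime in a non-empty set $P$ of primes above $p$. Nothing is assumed at the other primes above $p$. Fix a sign character $\epsilon$ at the real places; if $F$ is totally imaginary there is no choice.

In Section 2 we introduce \emph{overconvergent classes} $\Phi$ for $\pi$. Each specialises to a multiple $c(\Phi)$ of the classical modular symbol. If $\pi$ is \emph{non-critical} at $P$, for instance if it has small slope, there is a unique $\Phi$ with $c(\Phi)=1$. In Section 3 we attach to $\Phi$ a $p$-adic $L$-function. For critical Hecke characters $\varphi$ of sign $\epsilon$, it satisfies
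\[
L_p(\Phi,\varphi)=c(\Phi)\prod_{\p\in P}Z_\p(\varphi)\cdot L^{\alg}(\pi,\varphi).
\]
Here $Z_\p(\varphi)$ is the modified Euler factor, and $L^{\alg}(\pi,\varphi)$ is $L(\pi\otimes\varphi,1/2)$ divided by a period and multiplied by the usual non-zero Gamma factors and Gauss sums.

Let $\GG$ be the Galois group of the maximal abelian extension of $F$ unramified outside $P$. Every continuous homomorphism $\ell:\GG\to\overline{\Q}_p$ gives a direction in which to differentiate. We write $\ell_\p$ for its pullback to $F_\p^\times$. The $\LL$-invariants are constructed in Section 4, and in Sections 5 and 6 we prove our main result.

\begin{thmA}\label{main}
Let $\Phi$ be any overconvergent class for $\pi$, and let $\varphi$ be a critical character of the same sign. Put $S=\{\p\in P: Z_\p(\varphi)=0\}$ and $e=|S|$.
\begin{itemize}
\item[(i)] For every $\ell$, the function $s\mapsto L_p(\Phi,\varphi\exp(s\ell))$ vanishes to order at least $e$ at $s=0$.
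\item[(ii)] Suppose $\varphi$ is central. There is a multilinear form $\LL_{\Phi,S}$, depending only on $\Phi$ and $S$, such that for every $\ell$
\[
\frac{1}{e!}\frac{d^e}{ds^e}L_p(\Phi,\varphi\exp(s\ell))\Big|_{s=0}
=\LL_{\Phi,S}\big((\ell_\p)_{\p\in S}\big)\prod_{\p\in P\setminus S}Z_\p(\varphi)\cdot L^{\alg}(\pi,\varphi).
\]
\item[(iii)] If in addition $\pi$ is non-critical at $S$, then
\[
\LL_{\Phi,S}\big((\ell_\p)_{\p\in S}\big)=c(\Phi)\prod_{\p\in S}\LL_\p(\ell_\p),
\]
where the linear form $\LL_\p$ depends only on $\pi$, $\p$ and $\epsilon$, and $\LL_\p(\ord_\p)=1$.
\end{itemize}
The non-criticality in (iii) is automatic if $F$ is imaginary quadratic, if $\pi$ has parallel weight $2$, or if $F_\p=\Q_p$ for all $\p\in S$.
\end{thmA}

The proof writes $L_p$ as a cup product of $\Phi$ with one cocycle for each prime in $P$. At an exceptional prime this cocycle is a coboundary, which gives (i). At a central character its derivative is the sum of a scalar term and a cocycle for $\PGL_2(F_\p)$. The $e$-th derivative of $L_p$ is therefore a sum of $2^e$ terms. Each of them factors through a \emph{classical} cohomology group. All but one of these groups are zero, and the last is one-dimensional. This is why no slope condition appears in (ii).

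Since every direction is allowed, we can often show that the leading term is non-zero without knowing the value of the $\LL$-invariant.

\begin{corA}\label{exact}
In the setting of Theorem \ref{main}(iii), suppose that $P$ contains every prime above $p$ and that $c(\Phi)\ne0$. Suppose each $\p\in S$ lies above a prime $\q$ of a CM subfield of $F$ with $\q\neq\overline{\q}$. Then the many-variable $p$-adic $L$-function vanishes to order exactly $e$ at $\varphi$ if and only if $L(\pi\otimes\varphi,1/2)\neq0$.
\end{corA}

This applies, for example, to Bianchi forms when $p$ splits. In Section 7 we identify the cyclotomic invariant in the base-change case.

\begin{thmA}\label{bc}
Let $f\in S_{k+2}(\Gamma_0(N))$ be a newform with $p\,\|\,N$, and let $\LL_p(f)$ be its Fontaine--Mazur invariant. Let $F$ be obtained from $\Q$ by a tower of cyclic extensions, and let $\pi$ be the base-change of $f$ to $F$. Suppose $\pi$ is non-critical at the set of primes above $p$; this holds if $k=0$ or if $[F_\p:\Q_p]\le2$ for all $\p|p$. Then for every $\p|p$, of residue degree $f_\p$, and every sign,
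\[
\LL_\p(\log_p\circ\,\mathrm{N}_{F_\p/\Q_p})=f_\p\,\LL_p(f).
\]
\end{thmA}

Section 8 records what we do not prove.

\subsection*{Comparison to relevant literature}

The main theorem of \cite{BW19a} is recovered from Theorem \ref{main} by taking $F$ imaginary quadratic and $\ell$ a coordinate direction. For such fields we add the second derivative at a double zero, and we remove the conditions on the class number, the central character and the slope at the other prime. We also allow characters of non-parallel infinity type, which can be exceptional when $p$ does not split. Compared with \cite{BDJ22}, we need neither self-duality nor Iwahori level, but that paper obtains the Fontaine--Mazur invariants directly.

Several tools are borrowed. The cocycles of Section 5 and the use of $P$-units are due to Spie{\ss} \cite{Spi14}. The cocycles $\beta_\lambda$ describe Breuil's extensions of the Steinberg representation \cite{Bre04}. For trivial central character and a single non-critical prime, the invariant $\LL_\p$ was defined by Gehrmann and Pati \cite{GP}. From them we also take the use of the Kohlhaase--Schraen resolution \cite{KS12} to describe overconvergent cohomology. The deformation argument in Section 7 is that of Gehrmann and Rosso \cite{GR22}. Earlier results on base-change are in \cite[\S10]{BW19a}, \cite{Del16} and \cite{Geh21}. Simple exceptional zeros for $\GL_3$ over $\Q$ are treated in \cite{BGW}.

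\section{Preliminaries}

\subsection{Basic notation}

Let $F$ have $r_1$ real and $r_2$ complex places, and put $q=r_1+r_2$. Write $\A_f$ for its finite adeles and $F_\infty^+$ for the identity component of $F_\infty^\times$. Fix an isomorphism $\mathbb{C}\cong\overline{\Q}_p$. It partitions the set $\Sigma$ of embeddings of $F$ into subsets $\Sigma_\p$, for $\p|p$. For $\bj\in\Z^\Sigma$ we put $z^{\bj}=\prod_\sigma\sigma(z)^{j_\sigma}$, where the product is over $\Sigma_\p$ if $z\in F_\p$. We write $\varpi$ for a uniformiser of $\OO_\p$, so that $\ord_\p(\varpi)=1$.

Let $G=\GL_2$, with centre $Z$, and let $\delta(a)=\mathrm{diag}(a,1)$. A subscript $P$ denotes a product or tensor product over $P$, and a superscript $P$ denotes one over the finite places outside $P$. Thus $G(\A_f)=G^P\times G_P$.

Coefficients lie in a finite extension $E$ of $\Q_p$, which we enlarge when necessary. All representations are on locally convex spaces of compact type, and spaces of countable dimension carry the finest locally convex topology. Tensor products are completed, and $W'$ is the continuous dual of $W$. Both operations are exact on such spaces; see \cite[\S1.1]{Eme17} for background.

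\subsection{Critical characters}

Let $V=\bigotimes_{\sigma}\mathrm{Sym}^{k_\sigma}\otimes\det^{m_\sigma}$ be the algebraic representation such that $\pi$ contributes to cohomology with coefficients in $V^\vee$. Parallel weight 2 means $\bk=0$. We have $V=\bigotimes_{\p|p}V_\p$, and we let $G(\A_f)$ act on $V$ through its components above $p$. Fix a model of $\pi_f$ over $E$ and put $\Pi=\pi_f\otimes V$. The central character $\omega$ of $\Pi$ is trivial on $F^\times$ and takes values in the $p$-adic units.

Let $\varphi$ be a Hecke character with $\varphi(x)=x^{\bn}$ on $F_\infty^+$, where $\bn\in\Z^\Sigma$. Its $p$-adic avatar is $\hat\varphi(x)=\varphi(x)x_\infty^{-\bn}x_p^{\bn}$, and its \emph{sign} is $\hat\varphi|_{F_\infty^\times}$. We call $\varphi$ \emph{critical} if
\[
0\le \bj\le\bk,\qquad\text{where }\bj=\bn+\bk+\bbm .
\]
We call it \emph{central} if, in addition, $\pi\otimes\varphi$ is unitary. The function $L(\pi\otimes\varphi,s)$ is the Euler product over the finite places.

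\subsection{Refinements and exceptional factors}

For continuous characters $\alpha,\nu:F_\p^\times\to E^\times$, let $I(\alpha,\nu)$ be the space of locally $\Q_p$-analytic functions $f$ on non-zero row vectors $v\in F_\p^2$ with $f(cv)=(\alpha/\nu)(c)f(v)$. The group $G_\p$ acts by $(gf)(v)=\nu(\det g)f(vg)$. We identify $f$ with the function $h(z)=f(1,z)$. Every compactly supported locally analytic function on $F_\p$ occurs, and
\begin{equation}\label{action}
(\delta(a)h)(z)=\alpha(a)h(z/a),\qquad \left(\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)h\right)(z)=h(z+b).
\end{equation}
For smooth characters, let $I^{\mathrm{sm}}(\alpha,\nu)$ be the subspace of locally constant functions. We view $V_\p$ as the span of the monomials $z^{\mathbf{i}}$, $0\le\mathbf{i}\le\bk$, in $I(z^{\bk+\bbm},z^{\bbm})$.

\begin{defn}
A \emph{refinement} of $\pi$ at $\p$ is a surjection $I^{\mathrm{sm}}(\alpha^\circ_\p,\nu^\circ_\p)\to\pi_\p$. Given one, put $\alpha_\p=\alpha_\p^\circ z^{\bk+\bbm}$, $\nu_\p=\nu_\p^\circ z^{\bbm}$ and
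\[
I_\p=I(\alpha_\p,\nu_\p),\qquad I_\p^{\alg}=I^{\mathrm{sm}}(\alpha^\circ_\p,\nu^\circ_\p)\otimes V_\p .
\]
Multiplication of functions makes $I_\p^{\alg}$ a closed subrepresentation of $I_\p$.
\end{defn}

A refinement exists unless $\pi_\p$ is supercuspidal. If $\alpha_\p^\circ\ne\nu_\p^\circ$, it is an isomorphism, and $\pi_\p$ is the normalised induction of $\nu_\p^\circ|\cdot|^{-1/2}$ and $\alpha_\p^\circ|\cdot|^{1/2}$. If $\alpha_\p^\circ=\nu_\p^\circ$, we call $\p$ \emph{special}. Then $\pi_\p=\St\otimes\nu_\p^\circ$ is a twist of the Steinberg representation, and the kernel of $I_\p^{\alg}\to\Pi_\p$ is the space $V_\p^\sharp=V_\p\otimes\nu_\p^\circ$ of polynomials.

In terms of local $L$-factors of characters, define
\[
Z_\p(\varphi)=\begin{cases}L((\alpha_\p^\circ\varphi_\p)^{-1},0)^{-1}&\text{if $\p$ is special,}\\
L((\alpha_\p^\circ\varphi_\p)^{-1},0)^{-1}\,L(\nu_\p^\circ\varphi_\p,0)^{-1}&\text{otherwise.}\end{cases}
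\]
So $Z_\p(\varphi)=0$ if and only if $\alpha_\p^\circ\varphi_\p=1$ or $\nu_\p^\circ\varphi_\p=1$. An irreducible unitary principal series cannot have $|\cdot|^{\pm1/2}$ as an inducing character. Hence for central $\varphi$, every exceptional prime is special, and $\p$ is exceptional exactly when $\pi_\p\otimes\varphi_\p\cong\St$.

\section{Modular symbols and the Bruhat--Tits tree}

\subsection{Spaces of modular symbols}

Let $\Delta_0=\mathrm{Div}^0(\PP(F))$. View the character $\epsilon$ of $F_\infty^\times/F_\infty^+$ as a character of $\PGL_2(F)$ through the determinant. For a representation $M$ of $G(\A_f)$ with central character $\omega$, put
\[
\HH^i(M)=H^{i-1}\big(\PGL_2(F),\Hom(\Delta_0,M')\otimes\epsilon\big).
\]
Smooth representations and their $\Ext$ groups are taken with the central character of $\pi$. For a small open compact subgroup $K\subset G^P$, let $C_K$ be the compact induction of that character from $Z^PK$ to $G^P$. It is projective.

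\begin{defn}
For a representation $W$ of $G_P$ with central character $\omega_P$, put
\[
H^i(W)=\HH^i(\Pi^P\otimes W),\qquad R^i(W)=\varinjlim_K\HH^i(C_K\otimes V^P\otimes W).
\]
An \emph{overconvergent class} for $\pi$, of sign $\epsilon$, is an element of $H^q(I_P)$.
\end{defn}

We use the same notation for subsets of $P$. The space $R^i(W)$ is a smooth representation of $G^P$, and $\HH^i(C_K\otimes V^P\otimes W)=\Hom_{G^P}(C_K,R^i(W))$. Resolving $\pi^P$ by countable direct sums of the $C_K$ therefore gives a spectral sequence
\begin{equation}\label{ss1}
\Ext^a_{G^P}(\pi^P,R^b(W))\Longrightarrow H^{a+b}(W).
\end{equation}
Now let $Q\subset P$, let $W$ be a representation of $G_Q$, and let $\tau=\bigotimes_{\p\in P\setminus Q}\tau_\p$, with each $\tau_\p$ smooth of finite length. Then $\tau$ has a finite resolution by finitely generated projectives, and the same argument gives
\begin{equation}\label{ss2}
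\Ext^a_{G_{P\setminus Q}}(\tau,R^b(W))\Longrightarrow R^{a+b}(W\otimes\tau\otimes V_{P\setminus Q}).
\end{equation}

\subsection{Relating to overconvergent cohomology}\label{tree}

A \emph{ball} in $\PP(F_\p)$ is a $G_\p$-translate of $\OO_\p$. Balls correspond to oriented edges of the Bruhat--Tits tree, and each is the disjoint union of its maximal proper sub-balls. Let $N_\p$ be one of $I_\p$, $I_\p^{\alg}$ and $I_\p/I_\p^{\alg}$, and let $N_\p(B)$ be the subspace of elements supported on the ball $B$. Let $U_\p$ be the endomorphism of $\bigoplus_BN_\p(B)$ that restricts a function on $B$ to each maximal proper sub-ball. The following is a variant of the resolution of \cite{KS12}.

\begin{lem}\label{resolution}
The following sequence is exact:
\[
0\longrightarrow\bigoplus_BN_\p(B)\xrightarrow{\ 1-U_\p\ }\bigoplus_BN_\p(B)\xrightarrow{\ \mathrm{sum}\ }N_\p\longrightarrow0.
\]
\end{lem}

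\begin{proof}
For $n$ large, $x$ and $U_\p^nx$ involve disjoint sets of balls. So $x=U_\p x$ forces $x=0$. The fibres of $\PP(F_\p)\to\PP(\OO_\p/\varpi^n)$ are balls that partition $\PP(F_\p)$, so the sum map is bijective on their summands. By repeated subdivision, any given element is congruent modulo the image of $1-U_\p$ to one involving only these balls, for $n$ large.
\end{proof}

Let $\mathrm{Iw}_\p$ be the Iwahori subgroup stabilising the ball $\OO_\p$, and let $\mathcal{K}=Z(\A_f)K\,\mathrm{Iw}_P$. Put $\mathcal{N}=V^P\otimes\bigotimes_{\p\in P}N_\p(\OO_\p)$. By Shapiro's lemma and the Borel--Serre compactification (compare \cite[\S8.1]{BW19a}),
\begin{equation}\label{oc}
\HH^*\Big(C_K\otimes V^P\otimes\bigotimes_{\p\in P}\bigoplus_BN_\p(B)\Big)
\end{equation}
is the $\epsilon$-part of the compactly supported cohomology of the locally symmetric space of level $\mathcal{K}$, with coefficients in $\mathcal{N}'$. We use two standard facts about it \cite[\S4]{Urb11}, \cite[\S\S2--3]{Han17}, valid for $K$ small.
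\begin{itemize}
\item[(a)] It is computed by a bounded complex whose terms are finite sums of copies of $\mathcal{N}'$. The operator $U_\p$ lifts to this complex. The entries of the lift are $\Z$-linear combinations of the transposes of maps $\gamma_1u\gamma_2$, where $\gamma_i\in\mathcal{K}$ and $(uh)(z)=\alpha_\p(\varpi)^{-1}h(\varpi z)$ on $N_\p(\OO_\p)$.
\item[(b)] If $N_\p=I_\p$ for all $\p\in P$, it admits slope decompositions for the compact operator $U=\prod_{\p\in P}U_\p$. The same holds locally in affinoid families of characters.
\end{itemize}

Call a representation of $G_P$ \emph{standard} if it is a tensor product in which each factor is either $I_\p$ or $\tau_\p\otimes V_\p$, with $\tau_\p$ smooth of finite length.

An admissible representation $R$ of $G^P$ is the direct sum of its generalised eigenspaces $R_\theta$ for the Bernstein centres of the groups $G_v$, $v\notin P$. Let $R_\pi$ be the sum of those $R_\theta$ whose eigenvalues agree with those of $\pi_v$ for almost all $v$. This is an exact functor of $R$.

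\begin{lem}\label{pipart}
If $W$ is standard, then $R^b(W)$ is admissible, and it may be replaced by $R^b(W)_\pi$ in \eqref{ss1}. In particular, if $R^b(W)_\pi=0$ for $b<i$, then $H^b(W)=0$ for $b<i$ and $H^i(W)=\Hom_{G^P}(\pi^P,R^i(W)_\pi)$.
\end{lem}

\begin{proof}
By Lemma \ref{resolution}, there is a spectral sequence from the Koszul cohomology of the operators $1-U_\p$ on \eqref{oc} to $R^*(I_P)^K$. By (b), $1-U$ is invertible on a stable complement of a finite-dimensional stable subspace. It lies in the ideal generated by the $1-U_\p$, so this complement contributes nothing. Hence $R^b(I_P)$ is admissible. The same holds for each $Q\subset P$, and the general case follows from \eqref{ss2}.

If $R_\theta$ is not part of $R_\pi$, some element of a Bernstein centre kills $\pi^P$ and is invertible on $R_\theta$. So $\Ext^*_{G^P}(\pi^P,R_\theta)=0$. By admissibility, the direct sum of these $R_\theta$ is also their product in the category of smooth representations, so its $\Ext$ groups vanish too.
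\end{proof}

For $Q=\emptyset$, the space $R^b(E)$ is the part of classical compactly supported cohomology, with coefficients in $V^\vee$, that has the given sign and central character. By \cite[\S3]{Har87} and strong multiplicity one,
\begin{equation}\label{harder}
R^b(E)_\pi\ \text{ is a direct sum of }\tbinom{r_2}{b-q}\text{ copies of }\pi_f .
\end{equation}
So $\HH^q(\Pi)$ is a line, and we fix a basis $\phi$. By \eqref{ss2}, $R^b(I_P^{\alg})_\pi$ is zero for $b<q$ and is $\pi^P$ for $b=q$. Hence $H^q(I_P^{\alg})$ is a line spanned by the pullback of $\phi$, which we also call $\phi$. For $\Phi\in H^q(I_P)$, define $c(\Phi)\in E$ by
\[
\Phi|_{I_P^{\alg}}=c(\Phi)\,\phi .
\]

\subsection{Non-criticality}

\begin{defn}
Let $S\subset P$. We say that $\pi$ is \emph{non-critical at $S$} if, for each $Q\subset S$, restriction $R^*(I_Q)_\pi\to R^*(I_Q^{\alg})_\pi$ is an isomorphism. We say that $\pi$ has \emph{small slope} at $\p$ if
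\[
v(\alpha_\p(\varpi))<1+\min_{\sigma\in\Sigma_\p}k_\sigma,
\]
where the $p$-adic valuation $v$ is normalised by $v(\varpi)=1$.
\end{defn}

Non-criticality is the usual requirement that partially overconvergent and classical cohomology agree at $\pi$; compare \cite[\S2]{GP}. If it holds, then \eqref{ss2} and Lemma \ref{pipart} show that for $Q\subset S$ and $\tau$ as in \eqref{ss2}, restriction gives
\begin{equation}\label{control}
H^*(I_Q\otimes\tau\otimes V_{P\setminus Q})\xrightarrow{\ \sim\ }H^*(I_Q^{\alg}\otimes\tau\otimes V_{P\setminus Q}).
\end{equation}
In particular, if $\pi$ is non-critical at $P$, there is a unique $\Phi$ with $c(\Phi)=1$. We include the control theorem in the form that we need.

\begin{prop}\label{small}
If $\pi$ has small slope at each $\p\in S$, then it is non-critical at $S$. A special prime has small slope if and only if $\sum_{\sigma\in\Sigma_\p}k_\sigma<2+2\min_{\sigma\in\Sigma_\p}k_\sigma$.
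\end{prop}

\begin{proof}
To ease notation, take $Q=P$. We pass from $I_P^{\alg}$ to $I_P$ one prime $\p$ at a time. By Lemma \ref{resolution}, it suffices to show that $1-U_\p$ is invertible on \eqref{oc} when $N_\p=I_\p/I_\p^{\alg}$.

Write $\mathcal{N}=\varinjlim\mathcal{N}_n$, where $\mathcal{N}_n$ is defined using functions given on each coset $b+\varpi^n\OO_\p$ by a convergent series $\sum_{\mathbf{i}}c_{\mathbf{i}}((z-b)/\varpi^n)^{\mathbf{i}}$, and likewise at the other primes. Use the norm $\max|c_{\mathbf{i}}|$ on these functions, and a $K$-invariant norm on $V^P$. For $n$ large, $\mathcal{K}$ acts on $\mathcal{N}_n$ by isometries, since $\omega$ is unit-valued.

The substitution $z\mapsto\varpi z$ multiplies the coefficient of index $\mathbf{i}$ by $\varpi^{\mathbf{i}}$. Modulo $I_\p^{\alg}$, only the indices with some $i_\sigma>k_\sigma$ survive. So the small slope condition says that $u$ has norm less than 1 on $\mathcal{N}_n$. By (a), the series $\sum U_\p^r$ inverts $1-U_\p$ on the complex for each $\mathcal{N}_n'$, compatibly in $n$. It therefore does so for $\mathcal{N}'=\varprojlim\mathcal{N}'_n$.

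If $\p$ is special, then $\alpha_\p^2=\omega_\p z^{\bk}$, so $v(\alpha_\p(\varpi))=\frac12\sum_{\sigma\in\Sigma_\p}k_\sigma$.
\end{proof}

\section{The $p$-adic $L$-function}

\subsection{Evaluation maps}

Fix a critical character $\varphi$ of sign $\epsilon$. By class field theory, $\GG$ is the quotient of $\A_f^\times$ by the closure of $F^\times\widehat{\OO}^{P,\times}$. Let $A$ be a finite commutative $E$-algebra, let $\psi:\GG\to A^\times$ be a continuous character, and put $\chi=\hat\varphi\psi$. For a representation $M$, let $M_\chi$ be $M\otimes A$ with the twisted torus action
\[
a*m=\chi(a)\,\delta(a)m .
\]
On $F^\times\subset\A_f^\times$ we have $\chi=\epsilon$, and $\delta(F^\times)$ fixes the divisor $\{0\}-\{\infty\}$. Evaluating a class $\Xi\in H^i(W)$ at this divisor therefore gives
\[
\Xi_T\in H^{i-1}\big(F^\times,\Hom_A((\Pi^P\otimes W)_\chi,A)\big).
\]

Fix a non-trivial additive character $\mathbf{e}$ of $\A_F/F$, and factor the global Whittaker functional of $\pi$ into local ones. For $v$ finite and $x\in\pi_v$, with Whittaker function $\mathcal{W}_x$, put
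\[
\zeta_v(x,s)=L(\pi_v\otimes\varphi_v,s+\tfrac12)^{-1}\int_{F_v^\times}\mathcal{W}_x(\delta(a))\varphi_v(a)|a|^s\,d^\times a,
\]
where $\OO_v^\times$ has volume 1. By the theory of the Kirillov model, there is a unique $w_v\in\pi_v$ on which $\delta(\OO_v^\times)$ acts by $\varphi_v^{-1}$ and for which $\zeta_v(w_v,s)=1$. It depends only on $\varphi_v|_{\OO_v^\times}$, and for almost all $v$ it is the normalised spherical vector. Put $w=\bigotimes_{v\notin P}w_v\otimes z^{\bj}\in\Pi^P$. Since $\delta(a)z^{\bj}=a^{-\bn}z^{\bj}$ in $V$, the vector $w$ is fixed by $\widehat{\OO}^{P,\times}$ under $*$.

By Dirichlet's theorem we may fix an identification $H^{q-1}(\OO_F^\times,\Q)=\Q$. For $m\in W_\chi$ fixed by $\OO_P^\times$ and $\Xi\in H^q(W)$, define
\[
\Ev_\chi(\Xi,m)=\sum_{y}\Xi_T\big(y*(w\otimes m)\big)\in H^{q-1}(\OO_F^\times,A)=A .
\]
Here $y$ runs over finite ideles representing the class group. The terms do not depend on the representatives.

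For $\p\in P$, let $h_\p=\alpha_\p\hat\varphi_\p=\alpha_\p^\circ\varphi_\p z^{\bj}$, regarded as a function on $F_\p^\times$. By \eqref{action}, the twisted action on $I_\p\otimes A$ is
\begin{equation}\label{twisted}
(a*h)(z)=(h_\p\psi_\p)(a)\,h(z/a).
\end{equation}

\begin{defn}
For $\Phi\in H^q(I_P)$, put
\[
L_p(\Phi,\varphi\psi)=\Ev_\chi\Big(\Phi,\bigotimes_{\p\in P}h_\p\psi_\p\one_{\OO_\p^\times}\Big).
\]
\end{defn}

This depends only on $\Phi$ and $\chi$. It is the integral of $\psi$ against the locally analytic distribution on $\GG$ that sends a function $g$ to
\[
\sum_y\Phi_T\Big(\hat\varphi(y)\delta(y)\big(w\otimes h_P(z)g(yz)\one_{\OO_P^\times}(z)\big)\Big).
\]
So it is analytic in $\psi$, and its Taylor coefficients may be computed by taking $A=E[s]/(s^n)$.

\begin{rem}
Restricting $\Phi$ to functions supported on $\OO_P$ gives a $U_\p$-eigenclass in \eqref{oc}. Our distribution is its integral over the automorphic cycles, restricted to units. For small slope and $P=\{\p|p\}$ this is, up to normalisation, the construction of \cite{Wil17} and \cite{BW19b}.
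\end{rem}

\subsection{Modular symbols and $L$-values}

We recall the classical integral formula. Let $x=\bigotimes x_v\in\pi_f$ be a vector on which $\delta(\widehat{\OO}^\times)$ acts by $\varphi^{-1}$. Then, with $\chi=\hat\varphi$,
\begin{equation}\label{hecke}
\sum_y\phi_T\big(y*(x\otimes z^{\bj})\big)=\frac{C(\varphi_\infty)}{\Omega_\pi^\epsilon}\,L(\pi\otimes\varphi,\tfrac12)\prod_{v\nmid\infty}\zeta_v(x_v,0).
\end{equation}
Here the period $\Omega_\pi^\epsilon\in\mathbb{C}^\times$ is determined by $\phi$, and $C(\varphi_\infty)\neq0$ depends on $\varphi$ only through $\varphi_\infty$. Indeed, the left side integrates the differential form attached to $x$ over the diagonal torus, so it unfolds into local zeta integrals. The archimedean ones do not involve $x$, and are non-zero products of Gamma values by \cite{Hid94}; see also \cite[\S\S4--5]{BW19b}.

The Whittaker functional of $\pi_\p$ pulls back, on compactly supported functions on $F_\p$, to a non-zero multiple of $h\mapsto\int h(z)\mathbf{e}(-z)dz$. We scale the refinement so that this multiple is 1. Put $\xi=\alpha_\p^\circ\varphi_\p$ and $\hat h(a)=\int h(z)\mathbf{e}(-az)dz$. Tate's local functional equation reads
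\begin{equation}\label{tate}
\int\hat h(a)\xi(a)|a|^{1+s}d^\times a=\varepsilon_\p(\varphi,s)\frac{L(\xi,1+s)}{L(\xi^{-1},-s)}\int h(a)\xi^{-1}(a)|a|^{-s}d^\times a,
\end{equation}
where $\varepsilon_\p(\varphi,s)$ is a nowhere vanishing $\varepsilon$-factor. Define
\[
L^{\alg}(\pi,\varphi)=C(\varphi_\infty)\prod_{\p\in P}\varepsilon_\p(\varphi,0)\cdot\frac{L(\pi\otimes\varphi,1/2)}{\Omega_\pi^\epsilon}.
\]

\begin{prop}\label{interp}
Let $S\subset P$ be a set of special primes that are exceptional for $\varphi$. Then
\[
\Ev_{\hat\varphi}\Big(\phi,\bigotimes_{\p\in S}h_\p\one_{\OO_\p}\otimes\bigotimes_{\p\in P\setminus S}h_\p\one_{\OO_\p^\times}\Big)=\prod_{\p\in P\setminus S}Z_\p(\varphi)\cdot L^{\alg}(\pi,\varphi).
\]
In particular, $L_p(\Phi,\varphi)=c(\Phi)\prod_{\p\in P}Z_\p(\varphi)\cdot L^{\alg}(\pi,\varphi)$.
\end{prop}

\begin{proof}
Let $h\in I^{\mathrm{sm}}(\alpha_\p^\circ,\nu_\p^\circ)$ be compactly supported on $F_\p$. By \eqref{action}, $\mathcal{W}_h(\delta(a))=\alpha_\p^\circ(a)|a|\hat h(a)$, so the zeta integral of $h$ is \eqref{tate}. The factor $L(\pi_\p\otimes\varphi_\p,s+\frac12)$ is $L(\xi,1+s)$ if $\p$ is special, and $L(\xi,1+s)L(\nu_\p^\circ\varphi_\p,s)$ otherwise.

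For $h=\xi\one_{\OO_\p^\times}$, the integral on the right of \eqref{tate} is 1, so $\zeta_\p(h,0)=\varepsilon_\p(\varphi,0)Z_\p(\varphi)$. For $\p\in S$ we have $\xi=1$. With $h=\one_{\OO_\p}$ that integral is then $L(\xi^{-1},-s)$, so $\zeta_\p(h,0)=\varepsilon_\p(\varphi,0)$. Now apply \eqref{hecke}. The last statement is the case $S=\emptyset$.
\end{proof}

\section{Cohomology classes and $\LL$-invariants}

\subsection{Logarithmic cocycles}

Let $X_\p$ be the space of continuous homomorphisms $\lambda:F_\p^\times\to E$. For $\lambda\in X_\p$, define a locally analytic function on $F_\p^2\setminus\{0\}$ by
\[
\Lambda(x,y)=\begin{cases}\lambda(x)&\text{if }|y|\le|x|,\\ \lambda(y)&\text{if }|y|>|x|.\end{cases}
\]
It satisfies $\Lambda(cv)=\Lambda(v)+\lambda(c)$. Hence
\[
\beta_\lambda(g)(v)=\Lambda(vg)-\Lambda(v)-\tfrac12\lambda(\det g)
\]
is a 1-cocycle on $\PGL_2(F_\p)$ with values in the locally analytic functions on $\PP(F_\p)$. For $z\ne0$ we have $\Lambda(a,z)=\lambda(z)-(\lambda\one_{\OO_\p})(z/a)$, and so
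\begin{equation}\label{beta}
\beta_\lambda(\delta(a))(z)=(\lambda\one_{\OO_\p})(z)-(\lambda\one_{\OO_\p})(z/a)-\tfrac12\lambda(a).
\end{equation}

Functions on $\PP(F_\p)$ act on $I_\p$ by multiplication. So if $W$ has $I_\p$ as its factor at $\p$, cup product with $\beta_\lambda$ is an operator of degree 1 on $H^*(W)$ and $R^*(W)$. These operators anticommute, are linear in $\lambda$, and commute with restriction in the other factors. The cocycle $\beta_{\ord_\p}$ takes locally constant values, so it also acts on $I_\p^{\alg}$.

\subsection{Multiplicity one}

Let $S=\{\p_1,\dots,\p_e\}\subset P$ be a set of special primes. Put
\[
W_S=V_S^\sharp\otimes I^{\alg}_{P\setminus S}\subset I_P^{\alg}.
\]
For $\boldsymbol\lambda\in\prod_{\p\in S}X_\p$, put $\beta_{\boldsymbol\lambda}=\beta_{\lambda_{\p_1}}\cup\dots\cup\beta_{\lambda_{\p_e}}$. Write $\mathbf{ord}=(\ord_\p)_{\p\in S}$.

\begin{prop}\label{multone}
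For $i<q+e$, we have $R^i(W_S)_\pi=0$ and $H^i(W_S)=0$. The space $H^{q+e}(W_S)$ is one-dimensional, with basis $\phi_S=(\phi\cup\beta_{\mathbf{ord}})|_{W_S}$.
\end{prop}

\begin{proof}
The representation $\St$ consists of the locally constant functions on $\PP(F_\p)$ modulo constants. The cocycle $\beta_{\ord_\p}$ vanishes on $\GL_2(\OO_\p)$, so it defines a smooth extension
\begin{equation}\label{ext}
0\longrightarrow\St\longrightarrow\mathcal{E}\longrightarrow E\longrightarrow0 .
\end{equation}
As $\St$ has no spherical vector, a splitting would force the cocycle to vanish modulo constants. But $\beta_{\ord_\p}(\delta(\varpi))=\one_{\varpi\OO_\p}-\frac12$ by \eqref{beta}. So \eqref{ext} does not split.

For smooth representations of $\PGL_2(F_\p)$, the group $\Ext^*(\St,\St)$ is a line in degree 0, and $\Ext^*(E,\St)$ is a line in degree 1 (see \cite[\S1.3]{GP}). It follows that $\Ext^*(\mathcal{E},\St)=0$. Now use \eqref{ss2} with $Q=\emptyset$, together with \eqref{harder} and the K\"unneth formula. They show that $R^*(\tau\otimes V_P)_\pi=0$ whenever $\tau_\p=\mathcal{E}\otimes\nu_\p^\circ$ for some $\p\in S$.

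Tensor \eqref{ext} with $V_\p^\sharp$, for each $\p\in S$ in turn. The connecting maps give an isomorphism
\[
R^{i}(\Pi_S\otimes I_{P\setminus S}^{\alg})_\pi\xrightarrow{\ \sim\ }R^{i+e}(W_S)_\pi ,
\]
and likewise for $H^*$ by Lemma \ref{pipart}. Up to sign, it is cup product with $\beta_{\mathbf{ord}}$. By \eqref{ss2} and \eqref{harder}, the left side is zero for $i<q$ and is $\pi^P$ for $i=q$. So $H^q(\Pi_S\otimes I^{\alg}_{P\setminus S})$ has basis $\phi$, and the result follows.
\end{proof}

\subsection{The $\LL$-invariants}

\begin{defn}
For $\Phi\in H^q(I_P)$, define a multilinear form $\LL_{\Phi,S}:\prod_{\p\in S}X_\p\to E$ by
\[
(\Phi\cup\beta_{\boldsymbol\lambda})|_{W_S}=\LL_{\Phi,S}(\boldsymbol\lambda)\,\phi_S .
\]
If $\p$ is special and $\pi$ is non-critical at $\{\p\}$, let $\Phi_\p\in H^q(I_\p)$ be the unique lift of $\phi$ for $P=\{\p\}$, and put $\LL_\p=\LL_{\Phi_\p,\{\p\}}$.
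\end{defn}

The order of $S$ does not matter, and no Hecke character enters the definition. We have $\LL_{\Phi,S}(\mathbf{ord})=c(\Phi)$, so $\LL_\p(\ord_\p)=1$.

\begin{prop}\label{factor}
If $\pi$ is non-critical at $S$, then $\LL_{\Phi,S}(\boldsymbol\lambda)=c(\Phi)\prod_{\p\in S}\LL_\p(\lambda_\p)$ for every $\Phi\in H^q(I_P)$.
\end{prop}

\begin{proof}
We have $X_\p=E\ord_\p\oplus\ker\LL_\p$, and the two sides agree at $\mathbf{ord}$. So it suffices to show that $\LL_{\Phi,S}(\boldsymbol\lambda)=0$ when $\LL_\p(\lambda_\p)=0$ for some $\p\in S$.

By \eqref{control} for $Q=\{\p\}$, the restriction of $\Phi$ to $I_\p\otimes I^{\alg}_{P\setminus\{\p\}}$ is $c(\Phi)$ times the pullback of $\Phi_\p$. Hence $\Phi\cup\beta_{\lambda_\p}$ restricts to zero on $W_{\{\p\}}$. By \eqref{control} for $Q=S\setminus\{\p\}$, it restricts to zero on the larger space
\[
V_\p^\sharp\otimes I_{S\setminus\{\p\}}\otimes I^{\alg}_{P\setminus S}.
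\]
The cocycles at the other primes of $S$ act on this space. Taking the cup product with them and restricting to $W_S$ gives $(\Phi\cup\beta_{\boldsymbol\lambda})|_{W_S}=0$.
\end{proof}

\section{Relating to $L$-values}

\subsection{Rephrasing using $P$-units}

Let $n=|P|$, and order $P$ so that $S$ comes first. The group $\mathcal{U}$ of $P$-units of $F$ has rank $q-1+n$, so $H^{q-1+n}(\mathcal{U},\Q)$ is a line. Let $Y$ be a set of representatives for the finite group $\A_f^{P,\times}/F^\times\widehat{\OO}^{P,\times}$. For $y\in Y$, the vector $y*w$ is fixed by $\mathcal{U}$. So for $\Xi\in H^i(W)$ and $\eta\in H^{q+n-i}(F_P^\times,W_\chi)$, we may restrict to $\mathcal{U}$ and define
\[
\langle\Xi,\eta\rangle_\chi=\sum_{y\in Y}\Xi_T\cup\big((y*w)\otimes\eta\big)\in H^{q-1+n}(\mathcal{U},A).
\]

Suppose $W=\bigotimes_{\p\in P}W_\p$. If $m_\p\in W_{\p,\chi}$ is fixed by $\OO_\p^\times$, let $[m_\p]\in H^1(F_\p^\times,W_{\p,\chi})$ be the class of the cocycle that vanishes on $\OO_\p^\times$ and sends $\varpi$ to $m_\p$. Products of classes at different primes are external cup products.

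\begin{lem}\label{units}
There is an identification $H^{q-1+n}(\mathcal{U},\Q)=\Q$ such that, for all $\chi$, $W$, $m_\p$ and $\Xi\in H^q(W)$,
\[
\Big\langle\Xi,\prod_{\p\in P}[m_\p]\Big\rangle_\chi=\Ev_\chi\Big(\Xi,\bigotimes_{\p\in P}m_\p\Big).
\]
\end{lem}

\begin{proof}
Let $M$ be the space of $\OO_P^\times$-invariants of $W_\chi$. It is a module for $D=F_P^\times/\OO_P^\times\cong\Z^n$, in which $D_1=\mathcal{U}/\OO_F^\times$ has finite index. The class $\prod[m_\p]$ is inflated from $H^n(D,M)$. Poincar\'e duality identifies this group with the coinvariants $M_D$, and the class with $m=\bigotimes m_\p$. It also turns restriction into transfer. So the restriction of the class to $D_1$ corresponds to $\sum_{y'\in D/D_1}y'*m\in M_{D_1}$.

Write $\mathcal{U}\cong\OO_F^\times\times D_1$ and use the product orientation. By the K\"unneth formula, the pairing is the value on this element of the $D_1$-invariant functional
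\[
M\longrightarrow H^{q-1}(\OO_F^\times,A),\qquad m'\longmapsto\sum_{y\in Y}\Xi_T((y*w)\otimes m').
\]
The products $yy'$ represent the class group of $F$, so this value is $\Ev_\chi(\Xi,m)$.
\end{proof}

\subsection{The logarithmic terms}

Formula \eqref{twisted} defines an action on all functions $g:F_\p^\times\to A$, and $I_\p\otimes A$ embeds in this space. If $g-a*g\in I_\p\otimes A$ for all $a$, we write $\partial g$ for the cocycle $a\mapsto g-a*g$. It is a coboundary if $g$ itself lies in $I_\p\otimes A$.

For the rest of this section, take $A=E$ and $\chi=\hat\varphi$, and suppose that the primes of $S$ are special and exceptional. For $\p\in S$ we then have $h_\p=z^{\bj}$, which lies in $V_\p^\sharp$ and is fixed by $F_\p^\times$. Multiplying \eqref{beta} by $h_\p$ gives an equality of cocycles on $F_\p^\times$:
\begin{equation}\label{key}
\partial(h_\p\lambda\one_{\OO_\p})=\big(\beta_\lambda+\tfrac12\lambda\big)\cdot h_\p .
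\end{equation}
Put $\eta^S=\prod_{\p\in P\setminus S}[h_\p\one_{\OO_\p^\times}]$, a class with values in $I^{\alg}_{P\setminus S}$, and define
\[
J(\Phi,\boldsymbol\lambda)=\Big\langle\Phi,\ \prod_{\p\in S}\partial(h_\p\lambda_\p\one_{\OO_\p})\cdot\eta^S\Big\rangle_{\hat\varphi}.
\]

\begin{prop}\label{J}
For every $\Phi\in H^q(I_P)$ and every $\boldsymbol\lambda$,
\[
J(\Phi,\boldsymbol\lambda)=\LL_{\Phi,S}(\boldsymbol\lambda)\prod_{\p\in P\setminus S}Z_\p(\varphi)\cdot L^{\alg}(\pi,\varphi).
\]
\end{prop}

\begin{proof}
Substitute \eqref{key} and expand. By associativity of the cup product, we may move the cocycles $\beta_{\lambda_\p}$ onto $\Phi$. What remains has values in $W_S$. This gives
\[
J(\Phi,\boldsymbol\lambda)=\sum_{S'\subset S}\pm\Big\langle\Big(\Phi\cup\bigcup_{\p\in S'}\beta_{\lambda_\p}\Big)\Big|_{W_S},\ \prod_{\p\in S\setminus S'}\frac{\lambda_\p}{2}\cdot h_S\cdot\eta^S\Big\rangle_{\hat\varphi},
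\]
with sign $+$ for $S'=S$. The first argument of the pairing lies in $H^{q+|S'|}(W_S)$, which is zero for $S'\ne S$ by Proposition \ref{multone}. Hence
\[
J(\Phi,\boldsymbol\lambda)=\LL_{\Phi,S}(\boldsymbol\lambda)\,\langle\phi_S,h_S\cdot\eta^S\rangle_{\hat\varphi}.
\]

The same computation applies inside $I_P^{\alg}$ to $\phi$ and $\mathbf{ord}$. It shows that the last pairing equals $J(\phi,\mathbf{ord})$. Now $\partial(h_\p\ord_\p\one_{\OO_\p})$ vanishes on $\OO_\p^\times$ and sends $\varpi$ to $h_\p\one_{\varpi\OO_\p}$. Adding the coboundary $\partial(h_\p\one_{\OO_\p})$ shows that its class is $[h_\p\one_{\OO_\p}]$. By Lemma \ref{units}, $J(\phi,\mathbf{ord})$ is therefore the quantity computed in Proposition \ref{interp}.
\end{proof}

\section{Exceptional zeros over number fields}

\begin{proof}[Proof of Theorem \ref{main}]
If $e=0$, this is Proposition \ref{interp}. Suppose $e\ge1$. Take $A=E[s]/(s^{e+1})$ and $\psi=\exp(s\ell)$. By \eqref{twisted}, $a*(h_\p\psi_\p\one_{\OO_\p})=h_\p\psi_\p\one_{a\OO_\p}$. So $\partial(h_\p\psi_\p\one_{\OO_\p})$ represents $[h_\p\psi_\p\one_{\OO_\p^\times}]$, and Lemma \ref{units} gives
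\begin{equation}\label{cup}
L_p(\Phi,\varphi\psi)=\Big\langle\Phi,\prod_{\p\in P}\partial(h_\p\psi_\p\one_{\OO_\p})\Big\rangle_\chi\quad\text{in }A.
\end{equation}

Let $\p\in S$. Suppose first that $\alpha_\p^\circ\varphi_\p=1$. Then $h_\p\one_{\OO_\p}=z^{\bj}\one_{\OO_\p}$ lies in $I_\p$, because $\bj\ge0$. So the cocycle at $\p$ in \eqref{cup} is cohomologous to
\begin{equation}\label{modified}
\partial\big(h_\p(\psi_\p-1)\one_{\OO_\p}\big),
\end{equation}
whose values are divisible by $s$.

Suppose instead that $\nu_\p^\circ\varphi_\p=1$. Then $h_\p\one_{F_\p\setminus\OO_\p}$ corresponds to the homogeneous function equal to $(\alpha_\p^\circ/\nu_\p^\circ)(y)\,x^{\bk-\bj}y^{\bj}$ for $|y|>|x|$, and to zero elsewhere. It lies in $I_\p$, because $\bj\le\bk$. Since $\partial(h_\p\psi_\p)=0$, the cocycle at $\p$ is cohomologous to $-\partial(h_\p(\psi_\p-1)\one_{F_\p\setminus\OO_\p})$. Its values are again divisible by $s$.

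The pairing is computed by evaluating a cup product of cochains on a fixed cycle for $\mathcal{U}$. It is therefore $A$-multilinear on cochains and compatible with reduction modulo $s$. Hence \eqref{cup} is divisible by $s^e$, which proves (i).

If $\varphi$ is central, every $\p\in S$ is special, and we may use \eqref{modified}. Modulo $s^2$, it is $s$ times the cocycle $\partial(h_\p\ell_\p\one_{\OO_\p})$ formed with $\chi=\hat\varphi$. Therefore
\[
L_p(\Phi,\varphi\psi)=s^e\,J\big(\Phi,(\ell_\p)_{\p\in S}\big)\quad\text{in }A.
\]
Now (ii) is Proposition \ref{J}, and (iii) is Proposition \ref{factor}.

Finally, the inequality in Proposition \ref{small} holds if $\bk=0$, and also if $|\Sigma_\p|\le2$ and the $k_\sigma$ for $\sigma\in\Sigma_\p$ are equal. This covers the three cases listed, since a cuspidal Bianchi form has parallel weight.
\end{proof}

\begin{rem}
Let $F$ be imaginary quadratic, let $p$ split as $\p\overline{\p}$, and suppose that both primes are exceptional for a central character $\varphi$. Then $\pi$ is automatically non-critical. For the class with $c(\Phi)=1$ we obtain
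\[
L_p(\Phi,\varphi\exp(s\ell))=\LL_\p(\ell_\p)\LL_{\overline{\p}}(\ell_{\overline{\p}})\,L^{\alg}(\pi,\varphi)\,s^2+O(s^3).
\]
Varying $\ell$ gives every second partial derivative, including the mixed one sought in \cite[\S11.2]{BW19a}.
\end{rem}

\begin{proof}[Proof of Corollary \ref{exact}]
By Theorem \ref{main}, it suffices to show that the polynomial $\ell\mapsto\prod_{\p\in S}\LL_\p(\ell_\p)$ is non-zero. So it suffices to show that each factor is non-zero. Since $\LL_\p(\ord_\p)=1$, we need only find, for each $\p\in S$, an $\ell$ such that $\ell_\p$ is a non-zero multiple of $\ord_\p$.

Let $\p$ lie above the prime $\q\ne\overline{\q}$ of the CM field $F_0\subset F$. For embeddings $\sigma$ of $F_0$, put $n_\sigma=0$ on $\Sigma_\q$, $n_\sigma=2$ on $\Sigma_{\overline{\q}}$, and $n_\sigma=1$ elsewhere. Since $n_\sigma+n_{\bar\sigma}=2$ for all $\sigma$, there is a Hecke character $\theta$ of $F_0$ with this infinity type. Its absolute value is the idele norm.

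We have $\hat\theta_\q=\theta_\q$, which has finite order on units. Its value at a uniformiser is a $p$-adic unit of complex absolute value $\mathrm{N}(\q)^{-1}$. This is not a root of unity, so its $p$-adic logarithm is non-zero. Thus $\ell=\log_p\circ\,\hat\theta\circ\mathrm{N}_{F/F_0}$ has the required property. It factors through $\GG$ because $P$ contains every prime above $p$.
\end{proof}

\section{The base-change case}

We now prove Theorem \ref{bc}. Let $P$ be the set of all primes above $p$. Normalise $\pi$ to have trivial central character, so that $k_\sigma=k$ and $m_\sigma=-k/2$. By \cite{Lan80}, $\pi$ is special at every $\p\in P$, and hence cuspidal. Let $\Phi$ be the class with $c(\Phi)=1$.

\subsection{Deforming the overconvergent class}

By \cite{Col97}, $f$ lies in a family of eigenforms $f_t$ of weight $k+2+2t$. Its Hecke eigenvalues lie in the ring $\mathcal{R}$ of analytic functions on a small closed disc around $t=0$. It is a classical cusp form of level $\Gamma_0(N)$, with $v_p(a_p(t))=k/2$, for all large $t\in2(p-1)\Z$ in the disc. We call such $t$ classical. By \cite{GS93} for $k=0$, and \cite{Cz10} in general,
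\begin{equation}\label{gs}
\LL_p(f)=-a_p'(0)/a_p(0).
\end{equation}

Define $\alpha_t:\Q_p^\times\to\mathcal{R}^\times$ by $\alpha_t(p)=a_p(t)$ and by $\alpha_t(u)=u^{k/2}\exp(t\log_pu)$ for $u\in\Z_p^\times$. Put
\[
I_{P,t}=\bigotimes_{\p|p}I\big(\alpha_t\circ\mathrm{N}_{F_\p/\Q_p},\ \alpha_t^{-1}\circ\mathrm{N}_{F_\p/\Q_p}\big).
\]
This is a family of representations over $\mathcal{R}$, with $I_{P,0}=I_P$.

Only finitely many classical $f_t$ have complex multiplication. Otherwise infinitely many would have it by the same field, so the eigenvalues at almost all inert primes would vanish identically in $t$. Then $f$ would have complex multiplication, which is impossible as $p\,\|\,N$. So for all but finitely many classical $t$, the base-change $\pi_t$ of $f_t$ is cuspidal.

The conductors of the $\pi_t$ are bounded, so we may choose $K\subset G^P$ fixing a non-zero vector in each $\pi_t^P$. Let $\mathbb{T}$ be the spherical Hecke algebra away from $Np$, the discriminant of $F$ and the level of $K$. The eigenvalues of $\mathbb{T}$ on the $\pi_t$ are interpolated by a homomorphism $\vartheta:\mathbb{T}\otimes\mathcal{R}\to\mathcal{R}$. For large classical $t$, the representation $I_{P,t}$ comes from a refinement of $\pi_t$ of small slope. By Proposition \ref{small}, the eigensystem $\vartheta_t$ then occurs in $R^q(I_{P,t})^K$.

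Let $M^i$ be defined like $R^i(I_P)^K$, using the continuous $\mathcal{R}$-linear dual of the family. As an $\mathcal{R}$-module, this dual is $I_P'\widehat\otimes\mathcal{R}$. After shrinking the disc, the $M^i$ are finitely generated over $\mathcal{R}$, by fact (b) of Section \ref{tree} and the proof of Lemma \ref{pipart}. For $t_0\in\Z_p$ in the disc, there is an exact sequence
\begin{equation}\label{special}
0\longrightarrow M^q/(t-t_0)\longrightarrow R^q(I_{P,t_0})^K\longrightarrow M^{q+1}[t-t_0]\longrightarrow0 .
\end{equation}
By non-criticality and Lemma \ref{pipart}, we may regard $\Phi$ as an isomorphism $\pi^P\to R^q(I_P)_\pi$.

\begin{lem}\label{lift}
For some non-zero $x\in(\pi^P)^K$, the class $\Phi(x)$ lifts to $M^q$.
\end{lem}

\begin{proof}
The last term of \eqref{special} is zero for all but finitely many $t_0$. So the finitely generated $\mathcal{R}$-module $M^q/(\ker\vartheta)M^q$ has non-zero fibre at infinitely many points. It therefore has positive rank, and so has non-zero fibre at $t=0$. Thus $M^q/tM^q$ contains an eigenvector with the eigensystem of $\pi$. By \eqref{special}, this is a non-zero element of $R^q(I_P)_\pi^K$.
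\end{proof}

\subsection{Completing the proof}

Put $\lambda_\p=2(\log_p-\LL_p(f)\ord_p)\circ\mathrm{N}_{F_\p/\Q_p}$, where $\log_pp=0$. By \eqref{gs}, the characters defining $I_{P,t}$ at $\p$ are congruent modulo $t^2$ to $\alpha_\p(1+t\lambda_\p/2)$ and $\nu_\p(1-t\lambda_\p/2)$.

Let $\Lambda_\p$ be the function attached to $\lambda_\p$ in Section 4.1. Multiplication by $\prod_\p(1+t\Lambda_\p)$ identifies $I_P\otimes E[t]/(t^2)$ with the family modulo $t^2$. Under this identification, $g\in G_P$ acts by $(1+t\sum_\p\beta_{\lambda_\p}(g_\p))g$. So the obstruction to lifting a class modulo $t^2$ is, up to sign, its cup product with $\sum_\p\beta_{\lambda_\p}$. Lemma \ref{lift} gives
\[
\sum_{\q\in P}\Phi(x)\cup\beta_{\lambda_\q}=0\quad\text{in }R^{q+1}(I_P).
\]

Fix $\p\in P$ and restrict this relation to $W_{\{\p\}}$. By \eqref{control} and Proposition \ref{multone}, $\Phi$ restricts to zero on $V_\p^\sharp\otimes I_{P\setminus\{\p\}}$. So the terms with $\q\ne\p$ disappear, and we are left with $\LL_\p(\lambda_\p)\,\phi_{\{\p\}}(x)=0$. By Proposition \ref{multone} and Lemma \ref{pipart}, $\phi_{\{\p\}}$ is a non-zero homomorphism on the irreducible representation $\pi^P$. Hence $\phi_{\{\p\}}(x)\ne0$, and $\LL_\p(\lambda_\p)=0$.

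Since $\ord_p\circ\,\mathrm{N}_{F_\p/\Q_p}=f_\p\ord_\p$ and $\LL_\p(\ord_\p)=1$, this is the formula of Theorem \ref{bc}. The stated cases of non-criticality follow from Proposition \ref{small}. \qed

\medskip
The cyclotomic direction has $\ell_\p=\log_p\circ\,\mathrm{N}_{F_\p/\Q_p}$. For these $\pi$, the constant in the cyclotomic case of Theorem \ref{main} is therefore $\prod_{\p\in S}f_\p\LL_p(f)$.

\section{Further remarks}

\subsection{Critical refinements}
Parts (i) and (ii) of Theorem \ref{main} hold for every overconvergent class. For a critical refinement, however, we do not prove that a non-zero class exists. If $\pi$ is critical at $S$, we do not prove that $\LL_{\Phi,S}$ factors. A prime that is not exceptional can always be removed from $P$, at the cost of making $\GG$ smaller.

\subsection{Zeros away from the centre}
A principal series prime can be exceptional at a non-central character. Theorem \ref{main}(i) gives the expected lower bound there, but we have no formula for the leading term. Already over $\Q$, the invariant that appears is global and is attached to the twisted form \cite{Ben14}, so we do not expect an analogue of (ii).

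\subsection{Arithmetic descriptions in general}
For totally real $F$ and trivial central character, the automorphic invariant is compared with the Fontaine--Mazur invariant in \cite{GP}. Beyond Theorem \ref{bc}, we prove no such comparison. Over a general number field, the Galois representation needed to state it is not known to exist. When $F$ has real places, we also do not prove in general that $\LL_\p$ is independent of the sign $\epsilon$.

\end{document}
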